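# A short proof of the structure theorem for the essential algebra of the shifted Burnside functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group, $T$ a finite abelian group, and $k$ a commutative ring in which $|T|$ is invertible. Coşkun and Muslumov proved that the essential algebra $\widehat{kB_T}(G)$ is a direct sum of matrix algebras over the group algebras $k\,\mathrm{Out}_T(A)$, where $A$ runs over the linkage classes of reduced subgroups of $G\times T$. We give a short, self-contained proof. The algebra has a basis of partial isomorphisms of $G\times T$. Sending each one to a multiple of the sum of its restrictions gives an isomorphism onto a groupoid algebra.

## 1. Introduction

**Previous results.** Romero described the essential algebra $\widehat{kB_T}(G)$ in two cases:

- $G$ and $T$ are abelian and $k$ is a field of characteristic $0$ [R2, Theorem 3.5];
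- $|G|$ and $|T|$ are coprime [R2, Corollary 3.12].

Coşkun and Muslumov [CM, Theorems 6.3 and 6.4] determined the algebra and its simple modules for every $G$, when $T$ is abelian and $|T|\in k^\times$. To my knowledge, theirs is the only previous proof of this result.

Their proof adapts the method of Boltje and Coşkun [BC] for fibered biset functors. It first establishes a group-theoretic factorization criterion. It then develops multiplication rules for two families of idempotents, orders the linkage classes, and proves that certain class sums are central. Finally it compares two direct sum decompositions of the algebra. Several of these steps are proved by reference to analogous arguments in earlier papers.

**What is new.** The theorem is theirs, and the contribution here is the proof. It makes two simplifications.

1. No factorization criterion is needed. The closure properties of reduced subgroups follow from associativity of composition of relations.
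2. One explicit map, formula (3) below, replaces the idempotent calculus, the order on linkage classes, the centrality argument and the comparison of decompositions. This map involves no choices and identifies the essential algebra with a groupoid algebra. It is bijective because it is triangular. It is multiplicative because restriction respects composition and $|AB|\,|A\cap B|=|A|\,|B|$.

We prove the full statement, including the images of the diagonal idempotents, the identification of the groups $\Gamma_A$, and the simple modules. Beyond elementary group theory, we use only Möbius inversion and the description of the simple modules of a matrix ring.

**Sources of ideas.** Summing over restrictions is Steinberg's method for inverse semigroup algebras [S1], [S2, §4], which extends Solomon's work on semilattices [So]. Boltje and Danz [BD] used inverse categories to study double Burnside algebras of cyclic groups. The preliminary facts in §§3.1–3.2 appear in [R1], [R2] and [CM, §4], and the proof of Lemma 1 follows Romero's argument for abelian $G$. All of these facts are proved below.

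## 2. The theorem

Throughout, all groups are finite, $T$ is abelian, and $k$ is a commutative ring with $|T|\in k^\times$. We may assume $k\neq0$. Write $GHT=G\times H\times T$, and regard $T$ as a central subgroup of any direct product with last factor $T$. Fix $G$ and put
$$P=G\times T.$$

**The algebra.** The Burnside module $kB(GHT)$ is free over $k$ on the transitive sets $[U]=GHT/U$, where $U\le GHT$ is taken up to conjugacy. The product of a $GHT$-set $X$ and an $HKT$-set $Y$ is the $GKT$-set $(X\times Y)/H$, where $H$ and $T$ act diagonally. This product is associative and extends bilinearly. Hence the products
$$[U][V],\qquad U\le GHT,\quad V\le HGT,\quad |H|<|G|,$$
span an ideal $I$ of $kB(GGT)$. The *essential algebra* is
$$E=\widehat{kB_T}(G)=kB(GGT)/I.$$
We write $\langle D\rangle$ for the image of $[D]$ in $E$.

**Subgroups as relations.** View $U\le GHT$ as the relation from $H\times T$ to $G\times T$ that sends $(h,t)$ to $(g,t)$ whenever $(g,h,t)\in U$. It has a domain $\operatorname{dom}U\le H\times T$ and an image $\operatorname{im}U\le G\times T$. Composition of relations is the *star product*
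$$U*V=\{(g,x,t) : (g,h,t)\in U\text{ and }(h,x,t)\in V\text{ for some }h\in H\}.$$

A *$T$-isomorphism* is a group isomorphism $\varphi\colon A\to B$ between subgroups of $P$ that preserves the $T$-coordinate. We identify it with its graph
$$\{(g,g',t):\varphi(g',t)=(g,t)\}\le GGT.$$
Then $\varphi*\psi$ is the composite $\varphi\psi$ of partial maps. A subgroup $D\le GGT$ is a $T$-isomorphism exactly when it has no nontrivial element of the form $(g,1,1)$ or $(1,g,1)$. Indeed, such elements form the kernels of the projections of $D$ onto its domain and its image.

Let $\mathrm{Aut}_T(A)$ be the group of $T$-isomorphisms $A\to A$. It contains $\mathrm{Inn}(A)$ because $T$ is abelian. Put $\mathrm{Out}_T(A)=\mathrm{Aut}_T(A)/\mathrm{Inn}(A)$.

**Reduced subgroups.** Following [CM], for $A\le P$ put
$$e_A=|T:A\cap T|^{-1}\langle\mathrm{id}_A\rangle,$$
and call $A$ *reduced* if $e_A\ne0$. Let $\mathcal R$ be the poset of reduced subgroups, with Möbius function $\mu$. For $A\in\mathcal R$ put
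$$f_A=\sum_{C\in\mathcal R,\ C\le A}\mu(C,A)\,e_C,\qquad 
\Gamma_A=\bigl\{\,|T:A\cap T|^{-1}\langle\varphi\rangle:\varphi\in\mathrm{Aut}_T(A)\bigr\}.$$

Two reduced subgroups are *linked* if they are $T$-isomorphic. The definition in [CM] also asks that both project onto $G$, which is automatic by Lemma 2. Write $\widetilde A$ for the linkage class of $A$, and $\mathcal R/{\sim}$ for a set of representatives of the classes.

**Theorem** (Coşkun–Muslumov).

**(a)** *For $A\in\mathcal R$, the set $\Gamma_A$ is a group with identity $e_A$, and $\Gamma_A\cong\mathrm{Out}_T(A)$.*

**(b)** *There is an isomorphism of $k$-algebras*
$$\bigoplus_{A\in\mathcal R/\sim}\mathrm{Mat}_{|\widetilde A|}(k\Gamma_A)\ \xrightarrow{\ \sim\ }\ E.$$
*If $\widetilde A=\{A_1,\dots,A_n\}$, it sends the $i$-th diagonal matrix unit of the corresponding summand to $f_{A_i}$.*

**(c)** *The map $(A,V)\mapsto Ef_A\otimes_{k\Gamma_A}V$ is a bijection from the pairs with $A\in\mathcal R/{\sim}$ and $V$ a simple $k\Gamma_A$-module to the simple $E$-modules, all modules being taken up to isomorphism.*

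## 3. The proof

### 3.1. Products

Let $U\le GHT$ and $V\le HKT$. Put $A=\operatorname{dom}U$ and $B=\operatorname{im}V$, both subgroups of $H\times T$. The Mackey formula [R1, Lemma 4.5] states that
$$[U][V]=\sum_{(h,t)\in A\backslash(H\times T)/B}\bigl[\,U*{}^{(h,1,t)}V\,\bigr].\tag{1}$$
To see this, let $X=GHT/U$ and $Y=HKT/V$. The $GKT$-orbits on $(X\times Y)/H$ correspond to the $(H\times T)$-orbits on
$$X/G\times Y/K=(H\times T)/A\times(H\times T)/B.$$
They are therefore represented by the pairs $(U,(h,1,t)V)$, one for each double coset. By the definition of $*$, the class of a pair $(x,y)$ has stabilizer $\mathrm{Stab}(x)*\mathrm{Stab}(y)$. This gives (1).

Call $A\le H\times T$ *full* if it projects onto $H$, that is, if $AT=H\times T$. Since $T$ is central, we have:

> **(F)** A full subgroup $A$ is normal. Its index is $|T:A\cap T|$, which divides $|T|$. Conjugation by any element of $H\times T$ induces an inner automorphism of $A$.

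Suppose that $A=\operatorname{dom}U$ is full. Then the double cosets in (1) are the cosets of the subgroup $AB$, and they have representatives in the central subgroup $T$. So
$$[U][V]=|H\times T:AB|\;[U*V].\tag{2}$$
The coefficient divides $|T|$, so it is a unit of $k$.

### 3.2. A basis

Call $D\le GGT$ *factorable* if $D=U*V$ for some $U\le GHT$ and $V\le HGT$ with $|H|<|G|$. This property is invariant under conjugation, since ${}^{(g,g',t)}(U*V)={}^{(g,1,1)}U*{}^{(1,g',1)}V$.

**Lemma 1.** *The ideal $I$ is spanned by the $[D]$ with $D$ factorable.*

*Proof.* By (1), $I$ lies in this span. Conversely, let $D=U*V$ with $|H|<|G|$. Replace $H$ by the projection $H_0$ of $U$ to $H$, and replace $V$ by $V\cap H_0GT$. This leaves $U*V$ unchanged and makes $\operatorname{dom}U$ full. By (2), $[D]$ is a unit multiple of $[U][V]\in I$. ∎

Thus $\langle D\rangle=0$ for factorable $D$, and the remaining $\langle D\rangle$, one for each conjugacy class, form a basis of $E$. In particular, $A$ is reduced exactly when $\mathrm{id}_A$ is not factorable.

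**Lemma 2.**

1. *Reduced subgroups are full.*
2. *The non-factorable subgroups of $GGT$ are exactly the $T$-isomorphisms between reduced subgroups.*
3. *A subgroup of $P$ that is $T$-isomorphic to a reduced subgroup, or contains one, is reduced.*

*Proof.* Let $D\le GGT$. Let $G_0$ be its projection to the first factor, and let $N=\{g:(g,1,1)\in D\}$, a normal subgroup of $G_0$. Then
$$D=\{(g,gN,t):g\in G_0,\ t\in T\}\ *\ \{(gN,g',t):(g,g',t)\in D\}$$
is a factorization through $G_0/N$. If $D$ is not factorable, it follows that $G_0=G$ and $N=1$. By symmetry the same holds for the second factor, so $D$ is a $T$-isomorphism between full subgroups. Taking $D=\mathrm{id}_A$ gives part 1.

By associativity, a star product of subgroups of $GGT$ is factorable whenever one of its factors is. For a $T$-isomorphism $\varphi\colon A\to B$ we have
$$\varphi=\varphi\,\mathrm{id}_A=\mathrm{id}_B\,\varphi,\qquad \mathrm{id}_A=\varphi^{-1}\varphi,\qquad \mathrm{id}_B=\varphi\varphi^{-1}.$$
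So either all of $\varphi$, $\mathrm{id}_A$, $\mathrm{id}_B$ are factorable or none is. This gives part 2 and the first case of part 3. The second case follows from $\mathrm{id}_C=\mathrm{id}_C\,\mathrm{id}_A$ for $C\le A$. ∎

Let $\varphi\colon A\to B$ be a $T$-isomorphism between reduced subgroups. Its conjugate by $(g,g',t)$ is $c_g\varphi c_{g'}^{-1}$, where $c_g$ denotes conjugation by $(g,1)$. By (F), its conjugacy class is therefore
$$\overline\varphi=\varphi\,\mathrm{Inn}(A)=\mathrm{Inn}(B)\,\varphi .$$

These classes are the arrows of a finite groupoid $\mathcal G$ with object set $\mathcal R$, under composition of maps. The connected components of $\mathcal G$ are the linkage classes, and the automorphism group of the object $A$ is $\mathrm{Out}_T(A)$. Lemmas 1 and 2 show that *the elements $\langle\varphi\rangle$, one for each arrow $\overline\varphi$ of $\mathcal G$, form a basis of $E$.*

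### 3.3. Summing over restrictions

The groupoid algebra $k\mathcal G$ has the arrows as a basis. The product $\overline\varphi\cdot\overline\psi$ is $\overline{\varphi\psi}$ if $\operatorname{dom}\varphi=\operatorname{im}\psi$, and is $0$ otherwise.

**Proposition.** *The formula*
$$\Phi\langle\varphi\rangle=|P:\operatorname{dom}\varphi|\sum_{C\in\mathcal R,\ C\le\operatorname{dom}\varphi}\overline{\varphi|_C}\tag{3}$$
*defines an isomorphism of $k$-algebras $\Phi\colon E\to k\mathcal G$.*

*Proof.* **The map is well defined.** Each $\varphi(C)$ is reduced by Lemma 2, so $\overline{\varphi|_C}$ is an arrow $C\to\varphi(C)$. By (F), an inner automorphism of $\operatorname{dom}\varphi$ restricts to an inner automorphism of $C$. So the right side of (3) depends only on $\overline\varphi$, and (3) defines $\Phi$ on our basis.

Formula (3) then holds for every $T$-isomorphism $\varphi$. Indeed, if $\operatorname{dom}\varphi$ is not reduced, Lemma 2 shows that $\langle\varphi\rangle=0$ and that the sum is empty.

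**The map is bijective.** Order the arrows by the size of their domains. The matrix of $\Phi$ is then triangular. Its diagonal entries $|P:\operatorname{dom}\varphi|$ are units by (F).

**The map is multiplicative.** Let $\overline\varphi$ and $\overline\psi$ be arrows, and put $A=\operatorname{dom}\varphi$ and $B=\operatorname{im}\psi$. A product $\overline{\varphi|_{C'}}\cdot\overline{\psi|_C}$ is nonzero exactly when $C'=\psi(C)$. Since $\psi(C)$ is reduced whenever $C$ is, there is one such product for each reduced subgroup $C$ of
$$\operatorname{dom}(\varphi\psi)=\psi^{-1}(A\cap B).$$
Let $S=\sum_C\overline{(\varphi\psi)|_C}$, summed over these $C$. Because $\psi$ preserves the orders of subgroups, (3) and (2) give
$$\Phi\langle\varphi\rangle\cdot\Phi\langle\psi\rangle=|P:A|\,|P:B|\;S$$
and
$$\Phi\bigl(\langle\varphi\rangle\langle\psi\rangle\bigr)=|P:AB|\;\Phi\langle\varphi\psi\rangle=|P:AB|\,|P:A\cap B|\;S.$$
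These agree, since $|AB|\,|A\cap B|=|A|\,|B|$. Finally, a multiplicative bijection preserves the identity. ∎

### 3.4. Proof of the Theorem

For $A\in\mathcal R$, recall that $|T:A\cap T|=|P:A|$, and write $1_A=\overline{\mathrm{id}_A}$.

**(a)** By (2), the surjection $\mathrm{Aut}_T(A)\to\Gamma_A$ given by $\varphi\mapsto|P:A|^{-1}\langle\varphi\rangle$ is multiplicative. It sends $\mathrm{id}_A$ to $e_A$. By the description of the basis, its fibres are the cosets of $\mathrm{Inn}(A)$. This proves (a), and we now identify $\Gamma_A$ with $\mathrm{Out}_T(A)$.

**(b)** The algebra $k\mathcal G$ is the direct sum of the algebras of its connected components. For the component $\widetilde A=\{A_1,\dots,A_n\}$, choose arrows $\alpha_i\colon A\to A_i$, taking the identity arrow when $A_i=A$. Every arrow $A_j\to A_i$ equals $\alpha_i\gamma\alpha_j^{-1}$ for a unique $\gamma\in\mathrm{Out}_T(A)$. Writing $\varepsilon_{ij}$ for the matrix units, we see that
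$$\gamma\,\varepsilon_{ij}\longmapsto\alpha_i\gamma\alpha_j^{-1}$$
is a bijection of bases that respects products. It is thus an isomorphism from $\mathrm{Mat}_n(k\Gamma_A)$ onto the algebra of the component, and it sends $\varepsilon_{ii}$ to $1_{A_i}$.

By (3), $\Phi(e_B)=\sum_{C\in\mathcal R,\,C\le B}1_C$ for every $B\in\mathcal R$. Möbius inversion gives $\Phi(f_B)=1_B$. Composing the isomorphisms above with $\Phi^{-1}$ proves (b).

**(c)** Let $\gamma=|P:A|^{-1}\langle\varphi\rangle\in\Gamma_A$. By (3), $1_A\Phi(\gamma)=\overline\varphi=\Phi(\gamma)1_A$. So $\Gamma_A$ acts on $Ef_A$ by right multiplication, and (b) identifies $Ef_A$ with the column bimodule $(k\Gamma_A)^n$. Hence $Ef_A\otimes_{k\Gamma_A}V\cong V^n$.

For any ring $R$, the simple $\mathrm{Mat}_n(R)$-modules are the modules $V^n$, one for each simple $R$-module $V$. Every simple $E$-module belongs to exactly one summand in (b). This proves (c). ∎

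## 4. Two remarks

Neither remark is used in the proof.

**The map $\Phi$ generalizes the table of marks.** If $G=1$, then $E=kB(T)$, every subgroup of $T$ is reduced, and $\mathcal G$ has only identity arrows. Formula (3) becomes $[T/A]\mapsto|T:A|\sum_{C\le A}1_C$, which is Burnside's mark homomorphism.

**Recognizing reduced subgroups.** To apply the theorem in examples, one can use the following form of the criterion in [CM, Theorem 3.6]:

> A subgroup $A\le P$ fails to be reduced exactly when it embeds in some $H\times T$ with $|H|<|G|$ by a homomorphism preserving the $T$-coordinate.

Such an embedding $\psi$ gives the factorization $\mathrm{id}_A=\psi^{-1}*\psi$.

Conversely, let $\mathrm{id}_A=U*V$ be a factorization through $H$ with $|H|<|G|$. The subgroup $W=\{(g,h,t)\in U:(h,g,t)\in V\}$ satisfies $\operatorname{im}W=A$. Let $H_0$ be its projection to $H$, and let $N=\{h:(1,h,1)\in W\}\trianglelefteq H_0$. The rule $(g,t)\mapsto(hN,t)$, for $(g,h,t)\in W$, defines a homomorphism $A\to(H_0/N)\times T$. If $(g,t)$ lies in its kernel, then $t=1$ and $(g,1,1)\in W\le U$. Hence $(g,1,1)\in U*V=\mathrm{id}_A$, and so $g=1$. The homomorphism is therefore the required embedding.
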